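\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propG}{Property G}
\newtheorem*{earlier}{LSM theorem for fast power laws}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cW{\mathcal{W}}
\newcommand\eps{\varepsilon}
\newcommand\negl{O(L^{-\infty})}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
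\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\pa}[1]{\left( #1 \right)}

\begin{document}

\title[The LSM theorem for summable power laws]
{The Lieb--Schultz--Mattis theorem for all summable power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider translation invariant, charge conserving quantum spin systems on a
$d$-dimensional torus of size $L$, with $k$-body interactions that decay like
$r^{-\alpha}$. For every $d\ge1$ and every $\alpha>d$ we prove that a non-integer
charge per layer forces the spectral gap to close at least as fast as a power of $L$.
Earlier theorems for exchange interactions required $\alpha>2$ in one dimension and
$\alpha>\max\{3d,4d-2\}$ in higher dimensions. The proof uses no light cone for the
long-range dynamics on the whole Hilbert space. Locality is established only in a
window of low-lying states, where the long-range part of the Hamiltonian becomes small
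after counterterms are subtracted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the spectral gap of quantum spin systems with power-law
interactions. We show that the Lieb--Schultz--Mattis (LSM) obstruction to a gap is
present, in every dimension, whenever the power law is summable.

The LSM theorem says that a translation invariant system with a conserved charge cannot
have a unique gapped ground state at fractional filling. For chains it is proved by
applying a slow twist to the ground state \cite{LSM,AL,OYA}. In higher dimensions such
a twist costs too much energy. Oshikawa proposed to thread a flux quantum through the
torus instead \cite{Osh}, and Hastings turned this into a theorem for finite range
interactions, with the bound $C\ln L/L$ on the gap \cite{Hast}; see \cite{NS,BBDF} for
rigorous treatments and extensions.

Many spin systems now studied in the laboratory do not have finite range. Trapped ions
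realize chains with exchange $r^{-\alpha}$ and tunable $\alpha<3$, while polar molecules
and Rydberg arrays realize $\alpha=3$ in $d=2$ \cite{Def}. The question of which power
laws obey the LSM theorem was taken up by Ma \cite{Ma} and, for chains, in
\cite{LYZZ,ZL}. For exchange interactions the best results known to us require
$\alpha>2$ if $d=1$, and $\alpha>\max\{3d,4d-2\}$ if $d\ge2$. Thus they need $\alpha>6$
in the plane and $\alpha>10$ in space. Ma asks whether these thresholds are sharp, and
how fast the gap closes. A different argument, which allows long-range density
interactions but assumes that the gap is stable, was given by Tada \cite{Tada}.

The obstacle is the lack of a light cone. Flux insertion relies on Lieb--Robinson
bounds. These give a polynomial light cone when $\alpha>2d$ \cite{Tran1}, but for
$d<\alpha<2d$ a time-dependent Hamiltonian can send a signal over a distance $r$ in a
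time polylogarithmic in $r$ \cite{Tran2}. Nor can the long bonds simply be discarded:
those of length comparable to $L$ can have total norm of order $L^{2d-\alpha}$.

We get around this with an idea taken from the work of Elgart, Klein and Stolz on the
disordered XXZ chain \cite{EKS}. They needed locality estimates that were not available
on the whole Hilbert space. They proved them in a window of low-lying states, with
counterterms coming from the ground state, and handled the rest of the spectrum by
Fourier filters and an a priori bound on energy transfer. Their window is an energy
interval, and their input is localization. Our window consists of the low energy states
that can be created from the ground state by operators of small degree, and our only
input is the gap that we wish to rule out. In this window the Hamiltonian is close to
one of range much smaller than $L$ (Theorem~\ref{thmloc}). The latter need not be
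gapped, but it has a state that behaves like a gapped ground state to all orders in
$1/L$ (Theorem~\ref{thmdress}). This suffices for flux insertion, and yields the LSM
theorem for all $\alpha>d$, with a power-law rate (Theorem~\ref{thmLSM}). In particular,
the thresholds above are not sharp.

Several other ingredients have known origins. That a gap implies concentration of
additive observables was shown in \cite{KAAV}. Our moment bounds for polynomials follow
the classical route through a Poincar\'e inequality \cite{AS} and higher derivatives
\cite{AW}. Spectral truncations and polynomial approximations of the ground state
projection are familiar from proofs of the area law \cite{AKLV}. The state in
Theorem~\ref{thmdress} is related in spirit to the almost stationary states of
\cite{Teu}, though it is constructed differently. The last step is Hastings' flux
insertion, in the form given to it by Bachmann, Bols, De Roeck and Fraas \cite{BBDF}.

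Section~\ref{secmodel} describes the model and states the theorems.
Section~\ref{secprel} contains the moment bounds and the basic properties of the window.
Theorems~\ref{thmloc}, \ref{thmdress} and \ref{thmLSM} are proved in
Sections~\ref{secloc}, \ref{secdress} and \ref{secLSM}, respectively. Two standard
estimates are recorded in Appendix~\ref{app}.

\section{Model and results}\label{secmodel}

Let $d\ge1$ and $\Lambda=\Z_L\times\Z_{L_2}\times\dots\times\Z_{L_d}$, where
$1\le L_j\le 2L$. We write $\abs{x-y}$ for the periodic $\ell^\infty$ distance. The
Hilbert space is $\bigotimes_{x\in\Lambda}\C^D$. Fix a Hermitian $D\times D$ matrix $q$
with integer eigenvalues, let $q_x$ be its copy at the site $x$, and let $Q=\sum_x q_x$
be the total charge. The unitary $T$ translates by one step in the first direction, so
that $Tq_xT^*=q_{x+e_1}$. We consider Hamiltonians
\begin{equation}\label{H}
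H=\sum_{Z\subset\Lambda,\ 1\le\abs Z\le k}h_Z ,
\end{equation}
subject to the following conditions.
\begin{enumerate}[(i)]
\item Each $h_Z$ is self-adjoint and supported in $Z$. The set $Z$ need not be connected.
\item There are constants $J<\infty$ and $\alpha>d$ such that
\begin{equation}\label{decay}
\sum_{Z\ni x,y}\norm{h_Z}\le J\pa{1+\abs{x-y}}^{-\alpha}
\quad\text{for all } x,y\in\Lambda,
\end{equation}
the case $x=y$ included.
\item $[H,Q]=[H,T]=0$.
\end{enumerate}
Let $E_0\le E_1\le\dots$ be the eigenvalues of $H$, repeated according to multiplicity,
and set $\Delta(H)=E_1-E_0$.

For comparison we recall the closest earlier result, which will not be used.

\begin{earlier}[{\cite[Theorems~1 and 2]{Ma}}]
Consider a translation and $SO(3)$ invariant spin-$\frac12$ system with exchange
interactions decaying like $r^{-\alpha}$, with $L$ even and $\abs\Lambda/L$ odd. If
$d=1$ and $\alpha>2$, or if $\alpha>\max\{3d,4d-2\}$, then $\Delta(H)$ is not bounded
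away from zero as $L\to\infty$.
\end{earlier}

If the long-range terms only couple rotation invariant local operators, the thresholds
in \cite{Ma} improve to $\alpha>0$ and $\alpha>\max\{3d-1,4d-3\}$, respectively.

Our main theorem covers all $\alpha>d$. Set
\begin{equation}\label{thetastar}
\theta_*=\frac{2(\alpha-d)}{2\alpha-d+3k+2}\in(0,1).
\end{equation}

\begin{theorem}[LSM theorem for summable power laws]\label{thmLSM}
Let $0<\theta<\theta_*$. There is a constant $C$, depending only on
$d,\alpha,k,J,q$ and $\theta$, with the following property. If $H$ satisfies
{\rm(i)--(iii)} and has a ground state of charge $N$ with $N/L\notin\Z$, then
\begin{equation}
\Delta(H)\le CL^{-\theta}.
\end{equation}
\end{theorem}

\begin{corollary}\label{corXXZ}
Let the spin $S$ be half an odd integer, let $L_2\cdots L_d$ be odd, and let
\[
H=\sum_{x\ne y}\Big(J_\perp(x-y)\pa{S^1_xS^1_y+S^2_xS^2_y}
+J_\parallel(x-y)S^3_xS^3_y\Big),
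\]
where the couplings are real, of arbitrary signs, and bounded by $J\abs{x-y}^{-\alpha}$
with $\alpha>d$. Then $\Delta(H)\le CL^{-\theta}$ for every
$0<\theta<2(\alpha-d)/(2\alpha-d+8)$.
\end{corollary}

Indeed, take $q=S^3+S$ and $k=2$. If the ground state is unique, invariance under the
rotation by $\pi$ about the first spin axis forces $\sum_xS^3_x=0$ on it. Hence
$N/L=SL_2\cdots L_d\notin\Z$. For planar dipolar exchange, $d=2$ and $\alpha=3$, every
$\theta<\frac16$ is allowed.

\begin{remark}
We comment on the scope of Theorem~\ref{thmLSM}.
\begin{enumerate}[(a)]
\item As $\alpha\to\infty$ we have $\theta_*\to1$. No exponent larger than $1$ is
possible, as decoupled nearest-neighbor XX chains show. We do not claim that $\theta_*$
is optimal.
\item The condition $\alpha>d$ is exactly the summability of $r^{-\alpha}$ over $\Z^d$.
We make no claim for $\alpha\le d$. Some decay is necessary: for even $L$, the
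spin-$\frac12$ Hamiltonian $\sum_x\mathbf S_x\cdot\mathbf S_{x+Le_1/2}$ has a unique
ground state and gap $2$.
\item For general $k$-body terms, \cite{Ma} assumes
$\sum_{Z\ni x,\,\diam Z\ge r}\norm{h_Z}\le Cr^{d-\alpha}$ and a bounded energy per site.
This implies \eqref{decay} with exponent $\alpha-d$, so that class is covered as soon
as $\alpha>2d$.
\item As in \cite{Hast,NS,Ma}, the gap refers to the whole Hilbert space, not to a
single charge sector. A chemical potential may be included in $H$.
\end{enumerate}
\end{remark}

Theorem~\ref{thmLSM} follows from two results on gapped systems, which hold at any
filling. It is convenient to state them for sequences.

\begin{propG}
We are given $\theta\in(0,\theta_*)$ and a sequence of Hamiltonians satisfying
{\rm(i)--(iii)}, with fixed $d,\alpha,k,J,q$ and with $L\to\infty$, such that
$\Delta(H)\ge\gamma:=L^{-\theta}$.
\end{propG}

Assume Property G. We subtract $E_0$ from $H$, so that $H\ge0$, and denote the
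normalized ground state by $\Omega$. It is an eigenvector of $Q$ and of $T$.

From now on vectors, operators and numbers are sequences indexed by the systems in
Property~G, and inequalities are asserted for large $L$. Constants $C<\infty$ and $c>0$
do not depend on $L$ and may change from line to line. A sequence is \emph{tempered} if
its norm is $O(L^C)$. We write $\psi\approx\phi$ if $\norm{\psi-\phi}=\negl$, that is,
$O(L^{-M})$ for every $M$. An estimate of this kind that holds for all sequences of
values of a parameter is uniform in that parameter, as one sees by choosing the worst
value for each $L$.

For small $\delta>0$ we introduce a range, a time, a degree, and an error scale:
\begin{equation}\label{scales}
\ell=L^{1-\theta-2\delta},\qquad t_*=L^{\theta+\delta},\qquad m=L^{\theta+3\delta},
\qquad \eps=L^{d/2}\ell^{d/2-\alpha}.
\end{equation}
We fix $\delta$ so small that $\theta+2\delta<1$ and
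\begin{equation}\label{small}
\pa{m/\sqrt\gamma}^k\eps\le\gamma L^{-3\delta}.
\end{equation}
This is possible because at $\delta=0$ the ratio of the two sides is $L$ to the power
$\theta\pa{\alpha-\frac d2+\frac{3k}2+1}-(\alpha-d)$, which is negative for
$\theta<\theta_*$.

An operator has \emph{degree} at most $n$ if it is a sum of operators each supported on
at most $n$ sites. We call $X$ a \emph{few-body} operator if $X=\sum_{\abs Z\le C}X_Z$,
where $X_Z$ is supported in $Z$ and $\sum_Z\norm{X_Z}$ is tempered. Tempered multiples
of the identity are included.

\begin{definition}\label{defW}
Let $\cW_0$ be the set of vectors $A\Omega$ for which there are constants $C$ and
$\beta>0$ such that
\begin{equation}\label{W0}
A\text{ has degree at most }Cm,\qquad \norm A\le\e^{Cm},\qquad
\norm{\e^{\beta H}A\Omega}\le L^C .
\end{equation}
The \emph{window} $\cW$ consists of the vectors $\psi$ such that for every $M$ there is
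$\psi_M\in\cW_0$ with $\norm{\psi-\psi_M}=O(L^{-M})$.
\end{definition}

The last condition in \eqref{W0} confines the energy to a logarithmic window. The first
two are needed because the gap does not prevent a state of low energy from belonging to
a different phase than $\Omega$. We write $\tau_t(X)=\e^{itH}X\e^{-itH}$, and $\tau'_t$
for the evolution generated by the operator $H'$ below.

\begin{theorem}[Locality in the window]\label{thmloc}
Assume Property G. There is a self-adjoint operator $H'=h'_\emptyset+\sum_Zh'_Z$, where
$h'_\emptyset$ is a tempered constant and the sum runs over sets with $1\le\abs Z\le k$
and $\diam Z\le\ell$, such that $h'_Z$ is self-adjoint and supported in $Z$,
\begin{equation}\label{Hprime}
\sum_{Z\ni x}\norm{h'_Z}\le C,\qquad [h'_Z,Q]=0,\qquad Th'_ZT^*=h'_{Z+e_1},
\end{equation}
and
\begin{equation}\label{Vsmall}
\norm{(H-H')\psi}\le\gamma L^{-2\delta}\norm\psi+\negl\quad\text{for all }\psi\in\cW.
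\end{equation}
Moreover, for few-body $X$, $\psi\in\cW$ and $t^2\le t_*$,
\begin{equation}\label{nonspread}
\norm{\pa{\tau_t(X)-\tau'_t(X)}\psi}\le2L^{-\theta/2}\norm X\norm\psi+\negl .
\end{equation}
\end{theorem}

The operator $H'$ is not just $H$ with its long bonds removed. It also contains
counterterms, built from ground state expectations; see Section~\ref{seccounter}.
Together with Lemma~\ref{lemLR}, the bound \eqref{nonspread} says that, as seen in the
window, a local observable spreads over a distance $o(L)$ for times up to a power of
$L$. It is the analogue in our setting of \cite[Theorem~2.2]{EKS}.

The error in \eqref{Vsmall} is too large for flux insertion, which multiplies errors by
powers of $L$. The next theorem removes it by correcting the state. Fix a nonnegative
$\chi\in C_c^\infty((-1,1))$ with $\int\chi=1$, and set
\begin{equation}\label{filter}
\chi_*(t)=t_*^{-1}\chi(t/t_*),\qquad \overline X=\int_\R\chi_*(t)\tau'_t(X)\dd t .
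\end{equation}

\begin{theorem}[Dressed ground state]\label{thmdress}
Assume Property G. There is a unit vector $\Omega'$, which is an eigenvector of $Q$ and
$T$ with the same eigenvalues as $\Omega$, such that
\begin{equation}\label{lowenergy}
\scal{\Omega',H\Omega'}\le2\gamma L^{-\delta},
\end{equation}
and, for every few-body operator $X$,
\begin{equation}\label{filtered}
\overline X\,\Omega'\approx\scal{\Omega',X\Omega'}\Omega' .
\end{equation}
\end{theorem}

\section{Preliminaries}\label{secprel}

Property G is in force throughout Sections~\ref{secprel}--\ref{secdress}.

\subsection{Moment bounds from the gap}\label{secmom}

For each site $x$ choose a self-adjoint operator $\sigma_x$, supported at $x$, with
$\norm{\sigma_x}\le1$. These operators have a common orthonormal product eigenbasis,
labeled by configurations $\xi\in\set{1,\dots,D}^\Lambda$. We identify functions of
$\xi$ with diagonal operators. The symbols $\E$, $\Var$ and $\norm\cdot_p$ refer to the
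probability measure $\abs{\Omega(\xi)}^2$.

Put $\sigma_S=\prod_{x\in S}\sigma_x$. A \emph{multi-affine polynomial} is a formal
expression $f=\sum_Sa_S\sigma_S$ with real coefficients. Its derivatives
$\partial_Sf=\prod_{x\in S}(\partial/\partial\sigma_x)f$ are taken formally, and
$\partial_\emptyset f=f$.

\begin{lemma}\label{lemmom}
Let $f$ be a multi-affine polynomial of degree at most $j\le k$. For $p=2,4,8,\dots$
we have
\begin{equation}\label{mom}
\norm f_p\le C\pa{p/\sqrt\gamma}^j\Big(\sum_{S\subset\Lambda}\pa{\E\,\partial_Sf}^2\Big)^{1/2},
\end{equation}
where $C$ depends only on $k$, $D$ and $J$.
\end{lemma}

\begin{proof}
We first derive a Poincar\'e inequality. For a real function $F$, let $d_ZF(\xi)$ be the
maximum of $\abs{F(\xi')-F(\xi)}$ over all $\xi'$ that agree with $\xi$ outside $Z$.
Since $H\Omega=0$, the gap gives
\begin{align*}
\gamma\Var F&\le\scal{F\Omega,HF\Omega}=\tfrac12\scal{\Omega,[F,[H,F]]\Omega}\\
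&=-\tfrac12\sum_Z\sum_{\xi,\xi'}\overline{\Omega(\xi)}\,h_Z(\xi,\xi')\,\Omega(\xi')
\pa{F(\xi)-F(\xi')}^2 .
\end{align*}
For given $Z$ and $\xi$, at most $D^k$ configurations $\xi'$ contribute. Using
$2\abs{\Omega(\xi)\Omega(\xi')}\le\abs{\Omega(\xi)}^2+\abs{\Omega(\xi')}^2$ we obtain
\begin{equation}\label{poincare}
\gamma\Var F\le\tfrac12D^k\sum_Z\norm{h_Z}\,\E\big((d_ZF)^2\big).
\end{equation}

Now let $f$ be multi-affine, and define $G\ge0$ by
$G^2=5^k\sum_{S\ne\emptyset}(\partial_Sf)^2$. Each $\sigma_x$ changes by at most $2$, so
Taylor's formula and the Cauchy--Schwarz inequality give
\[
(d_Zf)^2\le\Big(\sum_{\emptyset\ne S\subset Z}2^{\abs S}\abs{\partial_Sf}\Big)^2
\le5^k\sum_{\emptyset\ne S\subset Z}(\partial_Sf)^2\quad\text{for }\abs Z\le k .
\]
Hence $d_Zf\le G$, and $\sum_Z\norm{h_Z}(d_Zf)^2\le JG^2$ by \eqref{decay}. For integers
$p\ge1$ the mean value theorem yields $d_Z(f^p)\le p(\abs f+G)^{p-1}d_Zf$. By
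\eqref{poincare} and H\"older's inequality,
\begin{equation}\label{varp}
\Var(f^p)\le C_0\gamma^{-1}p^2\big(\norm f_{2p}+\norm G_{2p}\big)^{2p-2}\norm G_{2p}^2,
\end{equation}
where $C_0=\max\{1,JD^k\}$.

We claim that
\begin{equation}\label{Lp}
\norm{f-\E f}_p\le ap\norm G_p\quad\text{for }p=2,4,8,\dots,\qquad a=2\sqrt{C_0/\gamma}.
\end{equation}
We may assume $\E f=0$. The case $p=2$ follows from \eqref{varp} with $p=1$. Suppose that
\eqref{Lp} holds for $p$, but $\norm f_{2p}>2ap\norm G_{2p}$. Then
$\norm f_p\le\frac12\norm f_{2p}$, so
\[
\Var(f^p)=\norm f_{2p}^{2p}-\norm f_p^{2p}\ge\tfrac{15}{16}\norm f_{2p}^{2p}.
\]
On the other hand $a\ge1$, so the right side of \eqref{varp} is at most
\[
\frac{C_0}{4a^2\gamma}\pa{1+\tfrac1{2p}}^{2p-2}\norm f_{2p}^{2p}
\le\tfrac{\e}{16}\norm f_{2p}^{2p}.
\]
This contradiction proves \eqref{Lp}.

Finally we prove \eqref{mom} by induction on $j$. It is trivial for $j=0$. If
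$S\ne\emptyset$, then $\partial_Sf$ has degree at most $j-1$. The triangle inequality in
$L^{p/2}$ and the induction hypothesis give
\[
\norm G_p^2\le5^k\sum_{S\ne\emptyset}\norm{\partial_Sf}_p^2
\le C\pa{p/\sqrt\gamma}^{2j-2}\sum_{S\ne\emptyset}\ \sum_{S'\supset S}
\pa{\E\,\partial_{S'}f}^2 .
\]
Each contributing $S'$ has at most $2^k$ subsets. Inserting this bound in \eqref{Lp} and
adding $\abs{\E f}$ gives \eqref{mom}.
\end{proof}

\subsection{Operations that preserve the window}

It is immediate from Definition~\ref{defW} that $\cW$ is a vector space of tempered
vectors, and that it is \emph{closed}: a vector that lies within $O(L^{-M})$ of $\cW$
for every $M$ belongs to $\cW$. Let $P$ be the projection onto $\Omega$. Let $R$ be the
reduced resolvent, equal to $0$ on $\Omega$ and to $H^{-1}$ on $\Omega^\perp$.

\begin{lemma}\label{lemW}
The window $\cW$ is mapped into itself by few-body operators, by $P$, by $R$, and by
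$\e^{-itH}$ for real $t$ with $t^2\le t_*$.
\end{lemma}

\begin{proof}
All these operators are tempered, so it suffices to show that they map $\cW_0$ into
$\cW$. Let $\psi=A\Omega$ satisfy \eqref{W0}. Since $H\ge0$, we may decrease $\beta$ and
assume $\beta\le(4Jk)^{-1}$.

If $X$ is few-body, then $\e^{\beta H}X\e^{-\beta H}$ is tempered by Lemma~\ref{lemAKL}.
Therefore $X\psi=XA\Omega\in\cW_0$. The vector $P\psi$ is a tempered multiple of
$\Omega$, so it also lies in $\cW_0$.

For the other two operators we use the Laguerre polynomials $\mathcal L_j$. For $y\ge0$
and $\abs z<1$ they satisfy \cite[(5.1.9) and (7.21.3)]{Sz}
\[
\sum_{j\ge0}\mathcal L_j(y)z^j=\frac{\e^{-yz/(1-z)}}{1-z},\qquad
\abs{\mathcal L_j(y)}\le\e^{y/2}.
\]
Also $\abs{\mathcal L_j(y)}\le(1+y)^j$, because
$\mathcal L_j(y)=\sum_i\binom ji(-y)^i/i!$. Let $s\in[0,t_*]$, or $s=it$ with
$t^2\le t_*$. In both cases $z=s/(s+\beta)$ obeys $1-\abs z\ge c/t_*$. Set
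\[
n=\lceil L^{\theta+2\delta}\rceil,\qquad
u_s(x)=(1-z)\sum_{j<n}z^j\mathcal L_j(\beta x).
\]
The full series sums to $\e^{-sx}$. Hence, uniformly in $s$ and $x\ge0$,
\begin{equation}\label{approx}
\abs{\e^{-sx}-u_s(x)}\le Ct_*\e^{-cL^\delta}\e^{\beta x/2},\qquad
\abs{u_s(x)}\le2n(1+\beta x)^n .
\end{equation}
Let $(f,u)$ be either the pair $(\e^{-itx},u_{it})$, or the pair
\[
f(x)=\int_0^{t_*}\pa{\e^{-sx}-\e^{-t_*x}}\dd s,\qquad
u=\int_0^{t_*}\pa{u_s-u_{t_*}}\dd s .
\]
In the second case $f(0)=0$ and $\gamma t_*=L^\delta$, so $\norm{f(H)-R}=\negl$.

The first bound in \eqref{approx} and the last condition in \eqref{W0} show that
$f(H)\psi\approx u(H)\psi$, and that $\e^{\beta H/2}u(H)\psi$ is tempered. The operator
$u(H)$ has degree at most $kn\le m$. Since $\norm H\le CL^d$, the second bound in
\eqref{approx} gives $\norm{u(H)}\le\e^{m}$. Thus $u(H)A\Omega\in\cW_0$, and
$f(H)\psi\in\cW$.
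\end{proof}

\section{Locality in the window}\label{secloc}

This section is devoted to Theorem~\ref{thmloc}. We write $H$ as an average of
Hamiltonians with commuting terms, and apply Lemma~\ref{lemmom} to the long-range part
of each.

\subsection{Counterterms}\label{seccounter}

Fix a basis $b^1,\dots,b^{D^2}$ of the real vector space of Hermitian $D\times D$
matrices, with $\norm{b^i}=1$. Expand
\[
h_Z=\sum_{\iota:Z\to\{1,\dots,D^2\}}a_{Z,\iota}\prod_{x\in Z}b_x^{\iota(x)},
\qquad a_{Z,\iota}\in\R,\quad\abs{a_{Z,\iota}}\le C\norm{h_Z}.
\]
Given $\iota:\Lambda\to\{1,\dots,D^2\}$, we use the notation of Section~\ref{secmom}
with $\sigma_x=b_x^{\iota(x)}$, and put
\[
H_\iota=\sum_ZD^{2\abs Z}a_{Z,\iota|_Z}\,\sigma_Z .
\]
The uniform average of $H_\iota$ over all $\iota$ equals $\sum_Zh_Z$. All constants
below are independent of $\iota$.

Fix $\iota$, and define the Wick polynomials $W_S$ recursively by
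\begin{equation}\label{wick}
\sigma_Z=\sum_{S\subset Z}\E\pa{\sigma_{Z\setminus S}}W_S .
\end{equation}
Thus $W_\emptyset=1$ and $W_{\{x\}}=\sigma_x-\E\sigma_x$. By induction on $\abs S$, the
polynomial $W_S$ is multi-affine, involves only sites of $S$, and satisfies
\begin{equation}\label{wickprop}
\norm{W_S}\le C\quad\text{for }\abs S\le k,\qquad\qquad
\E\,\partial_{S'}W_S=\delta_{S,S'} .
\end{equation}
For the last identity, apply $\E\,\partial_{S'}$ to \eqref{wick} and use
$\E\,\partial_{S'}\sigma_Z=\E\sigma_{Z\setminus S'}$ for $S'\subset Z$.

Substituting \eqref{wick} in $H_\iota$ gives
\begin{equation}\label{cS}
H_\iota=\sum_{\abs S\le k}c_SW_S,\qquad\abs{c_S}\le C\sum_{Z\supset S}\norm{h_Z}.
\end{equation}
We define the long-range part by
\begin{equation}
V_\iota=\sum_{\diam S>\ell}c_SW_S .
\end{equation}
If $x\in S$ and $\diam S>\ell$, then $S$ contains a site $y$ with $\abs{x-y}>\ell/2$.
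Therefore \eqref{decay} and $\alpha>d$ imply
\begin{equation}\label{cbounds}
\max_{\diam S>\ell}\abs{c_S}\le C\ell^{-\alpha},\qquad
\sum_{S\ni x,\ \diam S>\ell}\abs{c_S}\le C\ell^{d-\alpha}\le C\eps .
\end{equation}
Summing over $x$ and using \eqref{wickprop}, we find $\norm{V_\iota}\le CL^d$ and
\begin{equation}\label{HS}
\sum_S\pa{\E\,\partial_SV_\iota}^2=\sum_{\diam S>\ell}c_S^2
\le CL^d\ell^{d-2\alpha}=C\eps^2 .
\end{equation}
This is the source of the threshold: $\eps$ can be made small with $\ell\ll L$ precisely
when $\alpha>d$.

Let $V$ be the average of $gV_\iota g^*$ over all $\iota$ and all symmetries
$g=\e^{i\varphi Q}T^j$, with $\varphi\in[0,2\pi]$ and $j\in\Z_L$ uniformly distributed.
It is a self-adjoint few-body operator commuting with $Q$ and $T$. We set
\begin{equation}
H'=H-V .
\end{equation}
Since $H$ commutes with every $g$, the operator $H'$ is, up to a tempered constant, the
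same average of $\sum_{S\ne\emptyset,\,\diam S\le\ell}c_SW_S$. Collect the terms
according to the translated set $S+je_1$. The resulting $h'_Z$ satisfy \eqref{Hprime},
by \eqref{cS}, \eqref{decay} and the invariance of the average.

\subsection{The long-range part is small in the window}

\begin{lemma}\label{lemV}
Let $n\ge1$, and let $A$ have degree at most $n$ and $\norm A\le\e^n$. Then
\begin{equation}\label{VA}
\norm{VA\Omega}\le C\pa{n/\sqrt\gamma}^k\eps\norm{A\Omega}+CL^d\e^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $\Omega$ is an eigenvector of every symmetry $g$, and $g^*Ag$ satisfies the
same hypotheses as $A$. By the triangle inequality it is therefore enough to prove
\eqref{VA} with $V_\iota$ in place of $V$.

Let $p$ be a power of two with $4n\le p<8n$, and put $\eta=\e\norm{V_\iota}_p$. By
Lemma~\ref{lemmom} and \eqref{HS}, $\eta\le C(n/\sqrt\gamma)^k\eps$. Markov's inequality
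gives
\[
\norm{1_{\{\abs{V_\iota}>\eta\}}\Omega}\le\e^{-p/2}\le\e^{-2n}.
\]
The matrix element $A(\xi,\xi')$ vanishes unless $\xi$ and $\xi'$ differ at no more than
$n$ sites. In that case $\abs{V_\iota(\xi)-V_\iota(\xi')}\le C_1n\eps$ for a constant
$C_1$, by \eqref{wickprop} and \eqref{cbounds}. With $\eta'=\eta+C_1n\eps$ it follows that
\[
\norm{1_{\{\abs{V_\iota}>\eta'\}}A\Omega}
=\norm{1_{\{\abs{V_\iota}>\eta'\}}A\,1_{\{\abs{V_\iota}>\eta\}}\Omega}\le\e^{-n}.
\]
Hence $\norm{V_\iota A\Omega}\le\eta'\norm{A\Omega}+\norm{V_\iota}\e^{-n}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmloc}]
The operator $H'$ was constructed above. For $\psi\in\cW_0$, the bound \eqref{Vsmall}
follows from Lemma~\ref{lemV}, with $n$ a constant multiple of $m$, and \eqref{small}.
The spare factor $L^{-\delta}$ absorbs the constants. Since $V$ is tempered,
\eqref{Vsmall} extends to $\cW$.

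Let $\phi\in\cW$ and $t^2\le t_*$. By Duhamel's formula, Lemma~\ref{lemW} and
\eqref{Vsmall},
\[
\norm{(\e^{-itH}-\e^{-itH'})\phi}\le\abs t\max_{\abs s\le\abs t}\norm{V\e^{-isH}\phi}
\le L^{-\theta/2}\norm\phi+\negl .
\]
Apply this to $\phi=\psi$ and, with $-t$ in place of $t$, to
$\phi=X\e^{-itH}\psi\in\cW$. The identity
\[
\tau_t(X)-\tau'_t(X)=(\e^{itH}-\e^{itH'})X\e^{-itH}+\e^{itH'}X(\e^{-itH}-\e^{-itH'})
\]
then gives \eqref{nonspread}.
\end{proof}

\section{The dressed ground state}\label{secdress}

We know nothing about the bottom of the spectrum of $H'$. We therefore compare $H'$ with
an auxiliary operator $\widetilde H$, which is gapped but not local, and which agrees
with $H'$ in the window to all orders.

\begin{proof}[Proof of Theorem~\ref{thmdress}]
Let $\kappa=\gamma L^{-\delta}$, and set
\[
\widetilde V=V1_{[-\kappa,\kappa]}(V),\qquad\widetilde H=H-\widetilde V .
\]
Let $\psi\in\cW$. Since $V$ preserves $\cW$, we can iterate \eqref{Vsmall}. For every
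fixed $j\ge1$, the spectral theorem then gives
\[
\|(V-\widetilde V)\psi\|\le\kappa^{1-j}\norm{V^j\psi}\le L^{-j\delta}\norm\psi+\negl .
\]
As $j$ is arbitrary and $\psi$ is tempered,
\begin{equation}\label{agree}
\widetilde V\psi\approx V\psi\quad\text{and}\quad\widetilde H\psi\approx H'\psi
\quad\text{for all }\psi\in\cW.
\end{equation}
In particular, $\widetilde V$ preserves $\cW$.

Because $\|\widetilde V\|\le\kappa$, the lowest eigenvalue $E$ of $\widetilde H$ is
simple and satisfies $\abs E\le\kappa$. It is separated from the rest of the spectrum by
at least $\gamma-2\kappa\ge\gamma/2$. Let $\Omega'$ be a normalized eigenvector for $E$.
Then $\scal{\Omega',H\Omega'}\le2\kappa$, which is \eqref{lowenergy}. Since
$2\kappa<\gamma$, the vector $\Omega'$ is not orthogonal to $\Omega$. The operator
$\widetilde H$ commutes with $Q$ and $T$. Hence $\Omega'$ is an eigenvector of both,
necessarily with the same eigenvalues as $\Omega$.

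Next we show that
\begin{equation}\label{solve}
\zeta\text{ tempered and }(\widetilde H-E)\zeta\in\cW
\quad\Longrightarrow\quad\zeta\in\cW .
\end{equation}
Put $\phi=(\widetilde H-E)\zeta$ and $B=R(\widetilde V+E)$. Applying $R$ to
$H\zeta=\phi+(\widetilde V+E)\zeta$ gives $\zeta=P\zeta+R\phi+B\zeta$. Consequently, for
every fixed $n$,
\[
\zeta=\sum_{j<n}B^j\pa{P\zeta+R\phi}+B^n\zeta .
\]
The vector $P\zeta$ is a tempered multiple of $\Omega$, and both $R$ and $B$ preserve
$\cW$. So the sum lies in $\cW$. Since $\norm B\le2L^{-\delta}$ and $\cW$ is closed,
\eqref{solve} follows.

Taking $\zeta=\Omega'$ we get $\Omega'\in\cW$, and so $(H'-E)\Omega'\approx0$ by
\eqref{agree}. Therefore $\e^{-itH'}\Omega'\approx\e^{-itE}\Omega'$, uniformly in
$\abs t\le t_*$. Let $\hat\chi(\omega)=\int\chi(t)\e^{it\omega}\dd t$ and
$F=\hat\chi\pa{t_*(H'-E)}$. For a few-body operator $X$ we obtain
\begin{equation}\label{XF}
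\overline X\,\Omega'\approx FX\Omega',\qquad F\Omega'\approx\Omega'.
\end{equation}

Write $X\Omega'=\scal{\Omega',X\Omega'}\Omega'+\zeta_0$. Then $\zeta_0\in\cW$ and
$\zeta_0\perp\Omega'$. Let $\zeta_j=(\widetilde H-E)^{-j}\zeta_0$, the inverse being
taken on the orthogonal complement of $\Omega'$. We have
$\norm{\zeta_j}\le(2/\gamma)^j\norm X$, so $\zeta_j\in\cW$ by \eqref{solve} and
induction. Now \eqref{agree} gives $(H'-E)\zeta_j\approx\zeta_{j-1}$. Since $H'$ is
tempered, $\zeta_0\approx(H'-E)^j\zeta_j$ for every fixed $j$. It follows that
\[
\norm{F\zeta_0}\le\sup_{\omega\in\R}\abs{\omega^j\hat\chi(\omega)}
\pa{\frac2{\gamma t_*}}^j\norm X+\negl .
\]
Here $\hat\chi$ is a Schwartz function, $\gamma t_*=L^\delta$, and $j$ is arbitrary.
Thus $F\zeta_0\approx0$, and \eqref{filtered} follows from \eqref{XF}.
\end{proof}

\section{The LSM theorem for summable power laws}\label{secLSM}

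We now thread a flux quantum through $\Omega'$, using the dynamics of $H'$. The
unitaries $U_a$ below are those of \cite{BBDF}. The resulting state does not depend on
the position of the cut, and this lets us evaluate the long-range Hamiltonian $H$ in it
term by term.

\begin{proof}[Proof of Theorem~\ref{thmLSM}]
Suppose the theorem is false. Since $\Delta(H)\le CL^d$, there is then a sequence of
systems with Property~G whose ground states have charge $N$ with $\nu:=N/L\notin\Z$.
Let $H'$ and $\Omega'$ be given by Theorems~\ref{thmloc} and \ref{thmdress}.

For $a\in\Z$ let $Q_a$ be the charge in the layer $\set{x:x_1\equiv a \bmod L}$, and let
$Q_{[a,b]}=Q_a+\dots+Q_b$. Translation invariance gives
$\scal{\Omega',Q_a\Omega'}=\nu$. By \eqref{filtered},
\begin{equation}\label{Qbar}
\overline{Q_a}\,\Omega'\approx\nu\Omega'.
\end{equation}
This and all later estimates are uniform in the layer indices.

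We next define the current across a cut. If $\diam Z\le\ell$, the first coordinates of
the sites of $Z$ lift to integers $\tilde x_1$ in an interval of length at most $\ell$.
Since $\ell/L\to0$, the lift is unique up to a common multiple of $L$. Set
\[
I_a=\sum_Z\ \sum_{b\equiv a\bmod L}
i\Big[h'_Z,\sum_{x\in Z,\ \tilde x_1\ge b}q_x\Big].
\]
As $h'_Z$ conserves charge, a term vanishes unless $Z$ has sites on both sides of the
cut between $b-1$ and $b$. Hence $I_a$ is supported within distance $\ell$ of the layer
$a$, and $\norm{I_a}\le CL^d$. It is self-adjoint, commutes with $Q$, and satisfies
\[
TI_aT^*=I_{a+1},\qquad i[H',Q_a]=I_a-I_{a+1}.
\]
The function $w(t)=1_{(0,\infty)}(t)-\int_{-\infty}^t\chi_*(s)\dd s$ is bounded by $1$
and supported in $[-t_*,t_*]$. Integration by parts gives
\begin{equation}\label{parts}
\overline{Q_a}=Q_a+\int_\R w(t)\,\tau'_t\pa{I_a-I_{a+1}}\dd t .
\end{equation}

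Let $r=\lfloor L/(20k)\rfloor$, and let $\Sigma_a$ be the slab formed by the layers
$a-r,\dots,a+r$. Define
\[
H'_a=\sum_{Z\subset\Sigma_a}h'_Z,\qquad
K_a=\int_\R w(t)\,\e^{itH'_a}I_a\e^{-itH'_a}\dd t .
\]
The operator $K_a$ is self-adjoint, is supported in $\Sigma_a$, commutes with $Q$, and
obeys $TK_aT^*=K_{a+1}$. By \eqref{scales}, $r/\ell\ge cL^\delta t_*$. So
Lemma~\ref{lemLR} shows that $K_a$ differs from $\int w(t)\tau'_t(I_a)\dd t$ by $\negl$
in norm. Combining \eqref{Qbar} and \eqref{parts}, we get
\begin{equation}\label{layer}
\pa{Q_a+K_a-K_{a+1}}\Omega'\approx\nu\Omega'.
\end{equation}

Now set
\[
U_a=\exp\pa{2\pi i\pa{Q_{[a,a+r]}+K_a}},\qquad\Psi_a=\e^{2\pi i\nu a}U_a\Omega'.
\]
The unitary $U_a$ is supported in $\Sigma_a$, and $\Psi_{a+L}=\Psi_a$ because
$\nu L\in\Z$. We claim that
\begin{equation}\label{cutindep}
\Psi_a\approx\Psi_b\quad\text{for all }a,b.
\end{equation}
Suppose first that $\Sigma_a\cap\Sigma_b=\emptyset$, and choose representatives with
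$2r<b-a<L-2r$. Summing \eqref{layer} over the layers $a,\dots,b-1$ gives
$Y\Omega'\approx\nu(b-a)\Omega'$, where
\begin{align*}
Y&=Q_{[a,b-1]}+K_a-K_b\\
&=\pa{Q_{[a,a+r]}+K_a}+Q_{[a+r+1,b+r]}-\pa{Q_{[b,b+r]}+K_b}.
\end{align*}
The layers $a+r+1,\dots,b+r$ contain $\Sigma_b$ and miss $\Sigma_a$. Hence the three
terms in the last line commute with each other. The middle one has integer spectrum, so
$\e^{2\pi iY}=U_b^*U_a$. Since $Y$ is self-adjoint, we conclude that
$U_b^*U_a\Omega'\approx\e^{2\pi i\nu(b-a)}\Omega'$, which is \eqref{cutindep}. For
general $a$ and $b$ there is a third slab disjoint from both $\Sigma_a$ and $\Sigma_b$,
because $2(4r+1)<L$. This proves the claim.

We draw two conclusions from \eqref{cutindep}. First, let $z$ be the eigenvalue of $T$
on $\Omega$ and on $\Omega'$. Then
\[
T\Psi_0=zU_1\Omega'=z\e^{-2\pi i\nu}\Psi_1\approx z\e^{-2\pi i\nu}\Psi_0 .
\]
Taking the scalar product with $\Omega$ gives
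$(1-\e^{-2\pi i\nu})\scal{\Omega,\Psi_0}=\negl$. As $N$ is an integer not divisible by
$L$, we have $\abs{1-\e^{-2\pi i\nu}}\ge4/L$. Thus $\scal{\Omega,\Psi_0}=\negl$, and the
gap implies
\begin{equation}\label{lower}
\scal{\Psi_0,H\Psi_0}\ge\gamma-\negl .
\end{equation}

Second, let $Z$ be any set of at most $k$ sites, whatever its diameter. Since
$k(2r+1)<L$, some slab $\Sigma_a$ misses $Z$. Then $U_a$ commutes with $h_Z$, and so
\[
\scal{\Psi_0,h_Z\Psi_0}=\scal{\Psi_a,h_Z\Psi_a}+\negl\norm{h_Z}
=\scal{\Omega',h_Z\Omega'}+\negl\norm{h_Z},
\]
uniformly in $Z$. We sum over $Z$, using $\sum_Z\norm{h_Z}\le CL^d$ and
\eqref{lowenergy}, to obtain
\begin{equation}\label{upper}
\scal{\Psi_0,H\Psi_0}\le2\gamma L^{-\delta}+\negl .
\end{equation}
Since $\gamma=L^{-\theta}$, the bounds \eqref{lower} and \eqref{upper} are incompatible
for large $L$. This proves the theorem.
\end{proof}

\appendix

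\section{A priori bounds for spin systems}\label{app}

The first estimate limits the energy that an operator of small support can transfer. It
is standard; see \cite{AKL}, and compare \cite[Appendix~A]{EKS}.

\begin{lemma}\label{lemAKL}
Let $H$ satisfy {\rm(i)} and {\rm(ii)}, and let $X$ be supported on $n$ sites. If
$0\le\beta\le(4Jk)^{-1}$, then $\norm{\e^{\beta H}X\e^{-\beta H}}\le2^{n/k}\norm X$.
\end{lemma}

\begin{proof}
A nested commutator of $X$ with $i$ of the terms $h_Z$ is supported on at most $n+ik$
sites. By \eqref{decay}, the terms meeting these sites have total norm at most
$J(n+ik)$. Hence the $j$-fold commutator of $X$ with $H$ has norm at most
$(2Jk)^j\norm X\prod_{i=0}^{j-1}(n/k+i)$. Multiplying by $\beta^j/j!$ and summing the
binomial series gives the bound $(1-2Jk\beta)^{-n/k}\norm X$.
\end{proof}

The second estimate is the Lieb--Robinson bound, with its dependence on the range made
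explicit.

\begin{lemma}\label{lemLR}
Let $H'=\sum_Zh'_Z$ be a sum of self-adjoint terms with $\abs Z\le k$,
$\diam Z\le\ell$ and $\sum_{Z\ni x}\norm{h'_Z}\le J'$. Let $X$ be supported in
$S\subset\Sigma$, and suppose $\rho:=\dist(S,\Lambda\setminus\Sigma)>\ell$. With
$H'_\Sigma=\sum_{Z\subset\Sigma}h'_Z$ we have
\[
\norm{\e^{itH'}X\e^{-itH'}-\e^{itH'_\Sigma}X\e^{-itH'_\Sigma}}
\le C\abs\Lambda^2\norm X\e^{C\abs t-\rho/\ell},
\]
where $C$ depends only on $k$ and $J'$.
\end{lemma}

\begin{proof}
We use the following form of the Lieb--Robinson bound \cite[Appendix~A]{HK}. If an
interaction $\Phi$ satisfies $\sum_{Z\ni x}\norm{\Phi_Z}\abs Z\e^{\mu\diam Z}\le v$ for
all $x$, then, for operators $X$ and $Y$ supported in disjoint sets $S$ and $S'$, its
Heisenberg evolution obeys
\[
\norm{[X(t),Y]}\le2\abs S\norm X\norm Y\e^{2v\abs t-\mu\dist(S,S')}.
\]
It applies to $H'_\Sigma$ with $\mu=1/\ell$ and $v=\e kJ'$. By Duhamel's formula, the
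norm in the lemma is at most
\[
\abs t\max_{\abs s\le\abs t}\sum_{Z\not\subset\Sigma}
\norm{[h'_Z,\e^{isH'_\Sigma}X\e^{-isH'_\Sigma}]}.
\]
Every set in this sum is at distance at least $\rho-\ell$ from $S$, and the norms of
the corresponding terms add up to at most $J'\abs\Lambda$. The lemma follows.
\end{proof}

\end{document}
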